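\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Fdb}{\mathbb F}
\newcommand{\Qdb}{\mathbb Q}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Tdb}{\mathbb T}
\newcommand{\Zdb}{\mathbb Z}

\begin{document}

\title{Rigidity of noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Arveson's noncommutative $H^\infty$ algebra of a bi-ordered
group with no nontrivial abelian normal subgroup determines the group and
its order, among all left-ordered groups. The ring structure of the algebra
suffices. Thus bi-ordered free groups of different ranks have nonisomorphic
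$H^\infty$ algebras, although their von Neumann algebras are isomorphic. We
prove similar theorems for analytic crossed products, and for a class of
one-sided orders.
\end{abstract}

\maketitle

\section{Introduction}

In 1958, Helson and Lowdenslager \cite{HL} found that much of the function
theory of the disk survives when the integers are replaced by any ordered
abelian group. Arveson \cite{AIOA} removed the commutativity. His finite
subdiagonal algebras, or {\em noncommutative $H^\infty$ algebras}, have
among their first examples the algebras of ordered groups, in particular of
free groups, and algebras built from measure preserving transformations (see
\cite{Hel}). Through the work of Exel \cite{E}, Labuschagne \cite{L}, and
Blecher and Labuschagne \cite{BL2}, it is known that factorization,
logmodularity and Szeg\"o's theorem hold in every noncommutative $H^\infty$
algebra, and that each characterizes these algebras among the tracial
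subalgebras. These results describe what the examples have in common. Our
subject is how to tell them apart.

All groups in this paper are countable. A {\em left-ordered group} is a
group $G$ with a total order invariant under left multiplication. It is {\em
bi-ordered} if the order is also invariant under right multiplication. We
write $P = \{g \in G : g \geq 1\}$, and $H^\infty(G)$ for the algebra of
those elements of the group von Neumann algebra $L(G)$ whose Fourier
coefficients vanish off $P$. Thus $H^\infty(\Zdb)$ is the classical
$H^\infty$. A subgroup is {\em convex} if it contains every element lying
between two of its members. We call a nontrivial bi-ordered group {\em
strongly centerless} if each of its convex subgroups, including the group
itself, has trivial center.

Our main result is the following.

\begin{theorem} \label{main}
Let $G$ be a strongly centerless bi-ordered group, and let $\Lambda$ be any
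left-ordered group. The following are equivalent:
\begin{itemize}
\item[(a)] $H^\infty(G)$ and $H^\infty(\Lambda)$ are isomorphic as rings,
\item[(b)] they are completely isometrically isomorphic as algebras,
\item[(c)] $G$ and $\Lambda$ are isomorphic as ordered groups.
\end{itemize}
Moreover, every isomorphism $\theta$ as in {\rm (b)} is given by
\begin{equation} \label{mono}
\theta(g) = \chi(g) \, \varphi(g), \qquad g \in P,
\end{equation}
for an isomorphism $\varphi : G \to \Lambda$ of ordered groups and a
character $\chi : G \to \Tdb$.
\end{theorem}

A nontrivial group with no nontrivial abelian normal subgroup is strongly
centerless for {\em every} bi-order on it (Lemma \ref{cent}). So the theorem
applies to all bi-orders on the free groups $\Fdb_n$, $2 \leq n \leq
\infty$, on orientable surface groups of genus at least two, on centerless
right-angled Artin groups, and on Thompson's group $F$. It fails for general
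bi-ordered groups (Proposition \ref{flex}).

The selfadjoint situation is very different. The first icc groups determined
by their von Neumann algebras were specially constructed wreath products
\cite{IPV}, and it was recently shown that the factors $L(\Fdb_n)$ are all
isomorphic \cite{OAI}. By Theorem \ref{main}, $H^\infty(\Fdb_m)$ and
$H^\infty(\Fdb_n)$ are not isomorphic even as rings, if $m \neq n$ and at
least one of the two orders is bi-invariant.

The method also treats actions. Let $N$ be a von Neumann algebra with a
faithful normal tracial state, and let $\sigma$ be a trace preserving action
of $G$ on $N$. We write $H^\infty(N \rtimes G)$ for the set of elements of
the crossed product whose Fourier coefficients vanish off $P$. A subgroup
acts {\em ergodically} if it fixes only the scalars in $N$.

\begin{theorem} \label{cross}
Let $G$ be a strongly centerless bi-ordered group acting on $N$, and suppose
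that every nontrivial convex subgroup acts ergodically. Let $\Lambda$ be any
left-ordered group, with any trace preserving action on a tracial von
Neumann algebra $N_1$. If
$$\theta : H^\infty(N \rtimes G) \to H^\infty(N_1 \rtimes \Lambda)$$
is a completely isometric isomorphism, then $\theta$ extends to a trace
preserving $*$-isomorphism of the crossed products which maps $N$ onto
$N_1$, and
$$\theta(g) = c_g \, \varphi(g), \qquad g \in G,$$
for an isomorphism $\varphi : G \to \Lambda$ of ordered groups and unitaries
$c_g \in N_1$. In particular the two actions are cocycle conjugate, and they
are conjugate if $N$ is abelian.
\end{theorem}

The hypothesis on the action holds if $N = \Cdb$, and for every mixing
action. In Section \ref{line} we turn to orders which are only left
invariant. We define there the {\em expanding} orders, which arise for
example from dense subgroups and lattices in the universal cover of
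$SL_2(\Rdb)$, and we prove:

\begin{theorem} \label{one}
If the order on $G$ is expanding, and $\Lambda$ is any left-ordered group,
then every completely isometric isomorphism of $H^\infty(G)$ onto
$H^\infty(\Lambda)$ has the form {\rm (\ref{mono})}.
\end{theorem}

We do not solve the isomorphism problem for arbitrary left orders.

The closest earlier result that we know is Arveson's theorem \cite{Acta},
that an ergodic action of $\Zdb$ is determined up to conjugacy by its
nonselfadjoint algebra. For triangular algebras containing a Cartan
subalgebra, Muhly, Saito and Solel \cite{MSS} showed that isomorphisms come
from isomorphisms of ordered equivalence relations. This leaves open whether
the acting group can be recovered, and it does not apply to $H^\infty(G)$,
whose diagonal is $\Cdb$. Kakariadis, Katsoulis and Li \cite{KKL} recover
certain subsemigroups of $\Zdb^d$ from their norm closed operator algebras.
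Normalizers and ideals have long been used to classify limit algebras (see
e.g.\ \cite{DHK}), and we borrow that strategy. Our main step is the
computation of the unitary normalizer, by Dixmier-type averaging carried out
inside the positive cone of a convex subgroup.

It remains to fix notation. We write $M = N \rtimes G$, $\tau$ for its
trace, and $A = H^\infty(N \rtimes G)$. Group elements are identified with
the corresponding unitaries. Each $a \in L^2(M)$ has a Fourier series
$\sum_g a_g g$ with $a_g \in L^2(N)$, and its {\em support} is $\{g : a_g
\neq 0\}$. The inner product is $\langle a, b \rangle = \tau(b^* a)$. The
closure of $A$ in $L^2(M)$ is $H^2 = \bigoplus_{g \geq 1} L^2(N) g$, and $R$
is the orthogonal projection onto $H^2$. The positive cone of a second group
$\Lambda$ is called $Q$. A unitary $w \in M$ {\em normalizes} $A$ if $w A
w^* = A$. The unitaries of $N$ do so, and so do the elements of $G$ if $G$
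is bi-ordered.

The algebra $A$ is subdiagonal, with $A \cap A^* = N$. We use two facts
about it. First, every positive invertible element of $M$ may be written as
$b^* b$, and also as $c c^*$, with $b, c$ invertible in $A$
\cite[4.2.1]{AIOA}. Second, since $A$ is therefore logmodular, $M$ is its
$C^*$-envelope \cite{BL1}. Hence a completely isometric isomorphism between
two such algebras extends to a $*$-isomorphism of the von Neumann algebras,
which is automatically normal.

We also use some standard facts about a bi-ordered group (see e.g.\
\cite{DNR}). Its convex subgroups are totally ordered by inclusion. If $a
\neq 1$, $C$ is the largest convex subgroup not containing $a$, and $C^+$ is
the smallest one containing $a$, then $C$ is normal in $C^+$ and $C^+/C$ is
abelian. If $a$ commutes with a nonzero power of $x$, then it commutes with
$x$.

Finally, in any left-ordered group, a multiplicative map from $P$ into a
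group extends to a homomorphism on $G$. Indeed, if $1, g, gh$ are listed as
$x \leq y \leq z$, then the relation between $g$, $h$ and $gh$ is a
rearrangement of
\begin{equation} \label{three}
(x^{-1} y)(y^{-1} z) = x^{-1} z,
\end{equation}
which involves only elements of $P$.

\section{The normalizer}

We begin with a fact which holds for every left order and every action.

\begin{lemma} \label{supp}
Let $G$ be left-ordered, and let $w$ normalize $A$. Then $v P v^{-1} = P$
for every $v$ in the support of $w$.
\end{lemma}

\begin{proof}
For $S \subset G$ put $\mu(S) = \sum_{g \in S} \Vert w_g \Vert_2^2$. Let $x
\in G$. The term of $w^* x$ coming from $g$ lies in $L^2(N) g^{-1} x$, and
the corresponding term of $x w^*$ lies in $L^2(N) x g^{-1}$. Both have norm
$\Vert w_g \Vert_2$. Thus
$$\Vert R(w^* x) \Vert_2^2 = \mu(x P^{-1}), \qquad
\Vert R(x w^*) \Vert_2^2 = \mu(P^{-1} x).$$
Conjugation by $w$ is a unitary operator on $L^2(M)$ which maps $H^2$ onto
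itself, and takes $w^* x$ to $x w^*$. Therefore
\begin{equation} \label{lr}
\mu(x P^{-1}) = \mu(P^{-1} x), \qquad x \in G.
\end{equation}

Let $v$ be in the support of $w$, and suppose that $v p v^{-1} \notin P$ for
some $p \in P$. Put $u = v p^{-1}$. Then $u < v$, so that $u P^{-1} \subset
v P^{-1} \setminus \{v\}$. Also $v u^{-1} \in P^{-1}$, so that $P^{-1} v
\subset P^{-1} u$. By (\ref{lr}),
$$\mu(u P^{-1}) < \mu(v P^{-1}) = \mu(P^{-1} v) \leq \mu(P^{-1} u)
= \mu(u P^{-1}),$$
which is absurd. Hence $v P v^{-1} \subset P$. Both sets are positive cones
of total orders, so they are equal.
\end{proof}

In the next lemma and proposition, $G$ and its action on $N$ are as in
Theorem \ref{cross}.

\begin{lemma} \label{avg}
Let $C$ be a nontrivial convex subgroup, let $Z$ be its centralizer in $G$,
and let $E$ be the trace preserving conditional expectation of $M$ onto
$L(Z)$. For $a \in M$, the element $E(a)$ is an $L^2$-limit of convex
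combinations of elements $x a x^{-1}$ with $x \in C \cap P$. The same is
true with $x \in C \cap P^{-1}$. In particular, $M$ is a factor.
\end{lemma}

\begin{proof}
Suppose that $b \in L^2(M)$ is fixed under conjugation by $C$. Then $\Vert
b_g \Vert_2$ is constant on $C$-conjugacy classes, so the class of each $g$
in the support of $b$ is finite. Such a $g$ commutes with a nonzero power of
every $x \in C$, and hence lies in $Z$. Then $b_g$ is fixed by $C$, and is a
scalar by ergodicity. Thus the fixed vectors form exactly $\ell^2(Z)$.

By the mean ergodic theorem, $E(a)$ is a limit of convex combinations
$\sum_i t_i x_i a x_i^{-1}$ with $x_i \in C$. The distance of such a
combination from $E(a)$ does not change if each $x_i$ is replaced by $y^{-1}
x_i$, for a fixed $y \in C$. Take $y$ to be the least, or the greatest, of
the $x_i$. For the last assertion take $C = G$, so that $Z = \{1\}$.
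\end{proof}

\begin{proposition} \label{norm}
Every unitary normalizing $A$ has the form $n g$, for some $g \in G$ and
some unitary $n \in N$.
\end{proposition}

\begin{proof}
Let $w$ normalize $A$. The unitaries $n g$ form a group which normalizes $A$
and spans a dense subspace of $L^2(M)$. After multiplying $w$ by one of
them, we may assume that $\tau(w) \neq 0$. We will show that the support of
$w$ is then $\{1\}$.

Let $C, Z, E$ be as in Lemma \ref{avg}. We claim that
\begin{equation} \label{zc}
w \text{ is supported in the subgroup } ZC.
\end{equation}
Put $m = E(w)$ and $c = w^* m$. If $x \in C \cap P$, then $w^* x w \in A$.
Hence
$$w^* (x w x^{-1}) \in A x^{-1},$$
and so this element is supported in $\{h : h \geq x^{-1}\}$. By Lemma
\ref{avg}, $c_h = 0$ whenever $h$ is smaller than every element of $C$. If
$x \in C \cap P^{-1}$, then $w^* (x w x^{-1}) \in A^* x^{-1}$. It follows in
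the same way that $c_h = 0$ whenever $h$ is larger than every element of
$C$. Since $C$ is convex, $c \in N \rtimes C$. Consequently
$$c^* c = m^* m \in (N \rtimes C) \cap L(Z) = L(C \cap Z) = \Cdb 1,$$
because $C$ has trivial center. Now $m \neq 0$, since $\tau(m) = \tau(w)$.
So $c$ is a nonzero multiple of a unitary in $N \rtimes C$, and $w = m
c^{-1}$. This proves (\ref{zc}).

Suppose that some $a \neq 1$ lies in the support of $w$. Let $C$ be the
largest convex subgroup not containing $a$, and $C^+$ the smallest one
containing it. Then $C$ is nontrivial, for otherwise $C^+$ would be abelian.
By (\ref{zc}), $a \in z C$ for some $z$ in the centralizer $Z$ of $C$.
Clearly $z \in C^+$ and $z \neq 1$. Let $y \in C^+$. The commutator $z y
z^{-1} y^{-1}$ lies in $C$, since $C^+/C$ is abelian. It also lies in $Z$,
since $y$ normalizes $C$ and hence $Z$. As $C \cap Z = \{1\}$, we conclude
that $z$ is central in $C^+$. This contradicts the hypothesis on $G$.
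\end{proof}

{\bf Remark.} For $N = \Cdb$, the proposition characterizes the strongly
centerless groups among the nontrivial bi-ordered ones. Indeed, suppose that
$z \neq 1$ is central in a convex subgroup $C$, and let $w$ be any unitary
function of $z$. Each $a \in A$ is a sum $a' + a''$, with $a' \in A \cap
L(C)$ and $a''$ supported on the elements larger than all of $C$. Then $w$
commutes with $a'$, and $w a'' w^*$ is again supported above $C$. So $w$
normalizes $A$.

\section{Isomorphisms of crossed products}

\begin{proof}[Proof of Theorem \ref{cross}]
Extend $\theta$ to a $*$-isomorphism of the crossed products. It preserves
the traces, because $M$ is a factor, and it maps $N = A \cap A^*$ onto
$N_1$. We may therefore identify the two sides, so that
$$M = N \rtimes G = N \rtimes \Lambda, \qquad
A = H^\infty(N \rtimes G) = H^\infty(N \rtimes \Lambda).$$

Let $\lambda \in \Lambda$. Since $\lambda$ is not orthogonal to every $N g$,
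there is a $g \in G$ whose Fourier series with respect to $\Lambda$ has a
nonzero term at $\lambda$. This $g$ normalizes $A$. By Lemma \ref{supp},
applied to $\Lambda$, we have $\lambda Q \lambda^{-1} = Q$. Hence $\lambda$
normalizes $A$, and by Proposition \ref{norm},
$$\lambda = n_\lambda \, \psi(\lambda)$$
for a unitary $n_\lambda \in N$ and a unique $\psi(\lambda) \in G$.

The map $\psi$ is a homomorphism. It is one-to-one, since $\lambda \in N$
only for $\lambda = 1$. It is onto, since the spaces $N \lambda = N
\psi(\lambda)$ span a dense subspace of $L^2(M)$. It preserves the order,
since $\lambda \in A$ exactly when $\psi(\lambda) \in A$. Take $\varphi =
\psi^{-1}$.
\end{proof}

Conversely, a cocycle conjugacy along an isomorphism of ordered groups gives
a $*$-isomorphism of the crossed products which respects supports, and so
gives an isomorphism of the $H^\infty$ algebras.

\begin{corollary} \label{oe}
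Let a strongly centerless bi-ordered group $G$ have a free, mixing, measure
preserving action on a standard probability space $X$. Let a left-ordered
group $\Lambda$ have a free measure preserving action on $Y$. If $f : X \to
Y$ is an isomorphism of probability spaces with $f(P x) = Q f(x)$ for almost
every $x$, then $f$ is a conjugacy along an isomorphism of ordered groups.
\end{corollary}

\begin{proof}
Both $f$ and $f^{-1}$ preserve orbits, since $G = P \cup P^{-1}$ and
$\Lambda = Q \cup Q^{-1}$. So $f$ induces a $*$-isomorphism of the crossed
products, implemented by $f$ on $L^\infty(X)$. The hypothesis says that it
maps one $H^\infty$ algebra onto the other. Apply Theorem \ref{cross}.
\end{proof}

For example, the nontrivial Bernoulli shifts over $\Fdb_2$ with finite base
are all orbit equivalent \cite{Bo2}, and so have isomorphic crossed
products. Their base entropy is a conjugacy invariant \cite{Bo1}. Thus, for
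any bi-order on $\Fdb_2$, the algebra $H^\infty(L^\infty(X) \rtimes \Fdb_2)$
determines the entropy.

\section{Ring isomorphisms}

In this section $N = \Cdb$, $G$ is strongly centerless, $A = H^\infty(G)$,
and $B = H^\infty(\Lambda)$.

\begin{lemma} \label{auto}
If $A$ and $B$ are isomorphic as rings, then there is a bounded linear
algebra isomorphism of $A$ onto $B$.
\end{lemma}

\begin{proof}
Let $\theta$ be a ring isomorphism. The center of $A$ is $\Cdb$, since $M$
is a factor generated by $A$. So the center of $B$ is a field, and equals
$\Cdb$ by the Gelfand--Mazur theorem. Thus $\theta$ restricts to a field
automorphism $\alpha$ of $\Cdb$. Fix $g > 1$. If $|s| < 1$, then $(g -
s)^{-1} = \sum_{n \geq 0} s^n g^{-n-1}$ is not in $A$, so $\alpha(s)$ lies
in the spectrum of $\theta(g)$. Being additive and bounded on the disk,
$\alpha$ is continuous. It is therefore the identity or complex conjugation.
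In the second case we compose $\theta$ with the ring automorphism of $A$
which conjugates all Fourier coefficients. So we may assume that $\theta$ is
linear.

Let $S$ be the set of limits $\lim_n \theta(a_n)$, where $\Vert a_n \Vert
\to 0$. We use the stability lemma \cite[Lemma 1.6]{Sin}: if $T_n$ and $U_n$
are bounded operators on $A$ and $B$ with $\theta T_n = U_n \theta$, then
the closures of the spaces $U_1 \cdots U_n S$ are eventually constant.
Choose a cofinal sequence $1 = v_0 < v_1 < \cdots$ in $\Lambda$. Let $U_n$
be left multiplication by $v_{n-1}^{-1} v_n$, and $T_n$ left multiplication
by its preimage under $\theta$. We obtain, for some $k$,
$$v_k S \subset \bigcap_{n \geq k} v_n B = \{0\}.$$
So $S = \{0\}$, and $\theta$ is bounded by the closed graph theorem.
\end{proof}

The next two lemmas hold for any pair of left-ordered groups.

\begin{lemma} \label{inner}
Let $\theta : A \to B$ be a bounded algebra isomorphism, and let $u \in A$
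be unitary. There is a unitary $w \in B$ with $\theta(uA) = wB$. If $u$
normalizes $A$, then $w$ normalizes $B$.
\end{lemma}

\begin{proof}
Put $a = \theta(u)$. Since $\theta$ and $\theta^{-1}$ are bounded, there is
a $\kappa > 0$ with $\Vert a b \Vert \geq \kappa \Vert b \Vert$ for all $b
\in B$. If $h \in L(\Lambda)$ is positive and invertible, write $h^2 = b
b^*$ with $b \in B$. Then
$$\Vert a h \Vert = \Vert a b \Vert \geq \kappa \Vert b \Vert
= \kappa \Vert h \Vert .$$
By continuity $\Vert a h \Vert \geq \kappa \Vert h \Vert$ for all $h \geq
0$. Taking spectral projections of $|a|$ for $h$, we see that $|a| \geq
\kappa 1$. As $L(\Lambda)$ is finite, $a$ is invertible in it. Write $a^* a
= b^* b$ with $b$ invertible in $B$. Then $w = a b^{-1}$ is a unitary in
$B$, and $wB = aB = \theta(uA)$.

If $uA = Au$, then $wB = aB = Ba$. The set of $m \in L(\Lambda)$ for which
left multiplication by $m$ preserves $wB$ is $w B w^*$. The corresponding
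set for $Ba$ is $B$, since $a$ is invertible. So $w B w^* = B$.
\end{proof}

Call two unitaries $u, w \in B$ {\em comparable} if one of the right ideals
$uB$, $wB$ contains the other. This is the same as saying that $u^* w \in B
\cup B^*$. Any two elements of $Q$ are comparable.

\begin{lemma} \label{comp}
If a unitary $w \in B$ is comparable with every element of its support, then
$w \in \Tdb Q$.
\end{lemma}

\begin{proof}
Each point of the support is its least or its greatest point. So $w = s u +
t v$, for scalars $s, t$ and distinct $u, v \in Q$. Since $\Lambda$ is
torsion free, the coefficient of $u^{-1} v$ in $w^* w$ is $\bar{s} t$. Hence
$\bar{s} t = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (c) $\Rightarrow$ (b) $\Rightarrow$ (a). The last assertion is the
case $N = N_1 = \Cdb$ of Theorem \ref{cross}. Assume (a). By Lemma
\ref{auto} there is a bounded algebra isomorphism $\theta : A \to B$.

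Let $g \in P$. By Lemma \ref{inner}, $\theta(gA) = wB$ for a unitary $w \in
B$ normalizing $B$. Let $v$ be in the support of $w$. By Lemma \ref{supp},
$v$ normalizes $B$. Lemma \ref{inner} for $\theta^{-1}$, together with
Proposition \ref{norm}, shows that $\theta^{-1}(vB) = hA$ for some $h \in
P$. Since $g$ and $h$ are comparable, so are $w$ and $v$. By Lemma
\ref{comp}, $w \in \Tdb Q$. Thus
$$\theta(gA) = \varphi(g) B$$
for a unique $\varphi(g) \in Q$. The map $\varphi : P \to Q$ is one-to-one.
It is multiplicative, since the ideals $gA$ and $\varphi(g) B$ are two-sided
and $(gA)(hA) = ghA$.

To see that $\varphi$ is onto, let $v \in Q$, and write $\theta^{-1}(vB) =
uA$ with $u \in A$ unitary. Since $v$ is comparable with every $\varphi(g)$,
the unitary $u$ is comparable with every $g \in P$. By Lemma \ref{comp},
applied in $A$, we have $uA = gA$ for some $g \in P$. Then $v = \varphi(g)$.
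So $\varphi$ is an isomorphism of semigroups, and it extends to an
isomorphism of ordered groups by (\ref{three}).
\end{proof}

\section{Orders from actions on the line} \label{line}

For a one-sided order the group elements need not normalize $A$, and a
different argument is required. We continue to take $N = \Cdb$.

\begin{definition} \label{exp}
Let $G$ be a nonabelian group of increasing homeomorphisms of $\Rdb$, such
that every orbit is dense and only the identity fixes $0$. Order $G$ by
declaring that $g < h$ if $g(0) < h(0)$. We call this left order {\em
expanding} if there is a $\delta > 0$ with the following property: whenever
$-\delta < \xi < t < \delta$, there is a sequence $(x_n)$ in $G$ with
$$x_n(0) \to t, \qquad x_n(r) \to \xi \quad \text{for all } r \in
(-\delta, 0).$$
\end{definition}

Examples are given in Section \ref{ex}. In the rest of this section the
order on $G$ is expanding, and for $\eta > 0$ we write $I_\eta = \{g \in G :
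-\eta < g(0) < 0\}$.

\begin{lemma} \label{gen}
Each set $I_\eta$ generates $G$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup generated by $I_\eta$, and let $J$ be the union of
the intervals $k((-\eta, 0))$ for $k \in K$. If $g \in G$ and $g(0) \in J$,
then $k^{-1} g \in I_\eta$ for some $k \in K$, and so $g \in K$. It
therefore suffices to show that $J = \Rdb$.

The open set $J$ is $K$-invariant and contains $(-\eta, 0]$. Its component
containing $0$ is preserved by each element of $I_\eta$, hence by $K$. So
$J$ is an interval. Suppose that it has a finite endpoint $e$, and choose $g
\in G$ with $g(e) \in J$. The open set $g(J) \cap J$ is nonempty, so it
contains a point $h(0)$ with $h \in G$. Then $h$ and $g^{-1} h$ lie in $K$.
Thus $g \in K$ and $g(J) = J$, which contradicts $g(e) \in J$.
\end{proof}

\begin{lemma} \label{trace}
The trace $\tau$ is the only faithful normal state of $L(G)$ which is
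multiplicative on $A$.
\end{lemma}

\begin{proof}
Let $\rho$ be such a state, and let $S = \{g \in P : \rho(g) \neq 0\}$. It
is enough to show that $S = \{1\}$. For $p, q \in P$, we have $pq \in S$ if
and only if $p, q \in S$. By (\ref{three}), $S \cup S^{-1}$ is a subgroup.
Suppose that $S$ contains some $g > 1$. If $g^{-1} < k < 1$, then $g = (g k)
k^{-1}$ is a product of two elements of $P$, and so $k^{-1} \in S$. By Lemma
\ref{gen} it follows that $S = P$. Hence $\rho|_P$ extends to a homomorphism
of $G$ into $\Cdb \setminus \{0\}$. This is one-to-one, because a unitary on
which a faithful state takes the value $1$ is the identity. So $G$ is
abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The given isomorphism extends to a $*$-isomorphism, which preserves the
traces by Lemma \ref{trace}. So we may assume that $G$ and $\Lambda$ are two
groups of unitaries in $M$, that each is an orthonormal basis of $L^2(M)$,
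and that $P$ and $Q$ have the same closed span $H^2$. We must show that
$\Tdb G = \Tdb \Lambda$. Put $I = I_\delta$, with $\delta$ as in Definition
\ref{exp}.

For $u, v \in \Lambda$, the projection $b \mapsto u^* R(u b v) v^*$ is
diagonal in the basis $\Lambda$, and so it commutes with $R$. It follows
that
\begin{equation} \label{comm}
\langle R(u x v), u y v \rangle = 0
\end{equation}
whenever $x, y \in G$ and exactly one of them lies in $P$.

We claim that for each $\epsilon > 0$ there are a $v \in \Lambda$ and a
finite linear combination $v_0$ of elements of $I$, with $\Vert v - v_0
\Vert_2 < \epsilon$. Let $x \in I$, and let $v < 1$ in $\Lambda$. Both are
orthogonal to $H^2$. Computing the norm of the projection of $x$ onto $v
H^2$ in the two bases gives
$$\sum_{g \leq x} |\langle v, g \rangle|^2 = \Vert R(v^* x) \Vert_2^2
= \sum_{v \leq \lambda < 1} |\langle x, \lambda \rangle|^2 .$$
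If $\Lambda$ has no largest negative element, then for fixed $x$ the right
side tends to $0$ as $v$ increases to $1$. If $v$ is the largest negative
element, then the right side is $|\langle x, v \rangle|^2$, which is as
small as we please for suitable $x$ in the infinite set $I$. Since $\{g : x
< g < 1\} \subset I$, the claim follows.

Fix $u \in \Lambda$, and a point $\xi \in (-\delta, 0)$ outside the orbit of
$0$. Let $R_\xi$ be the projection onto the closed span of $\{g \in G :
g(\xi) > 0\}$. We next show that
\begin{equation} \label{key}
\langle R_\xi(u), u a \rangle = 0, \qquad a \in G, \ a \neq 1.
\end{equation}
Choose $t$ strictly between $0$ and $a^{-1}(0)$, with $|t| < |\xi|$. Then
$t$ and $a(t)$ have opposite signs. Let $(x_n)$ be as in Definition
\ref{exp}, and let $\epsilon, v, v_0$ be as in the claim. For large $n$,
exactly one of $x_n$ and $a x_n$ lies in $P$. So by (\ref{comm}),
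\begin{equation} \label{est}
|\langle R(u x_n v_0), u a x_n v \rangle| < \epsilon .
\end{equation}
If $g \in G$ and $h \in I$, then $g x_n h(0) \to g(\xi) \neq 0$. Hence $R(g
x_n v_0) = R_\xi(g) x_n v_0$ for large $n$. The maps $b \mapsto R(b x_n
v_0)$ and $b \mapsto R_\xi(b) x_n v_0$ have norm at most $\Vert v_0 \Vert$
on $L^2(M)$. By density,
$$\Vert R(u x_n v_0) - R_\xi(u) x_n v_0 \Vert_2 \to 0 .$$
Finally,
$$\langle R_\xi(u) x_n v_0, u a x_n v \rangle
= \tau\big(x_n^{-1} a^{-1} u^* R_\xi(u) x_n \, v_0 v^*\big).$$
Since $\Vert v_0 v^* - 1 \Vert_2 < \epsilon$, this is within $\epsilon$ of
$\tau(a^{-1} u^* R_\xi(u)) = \langle R_\xi(u), u a \rangle$. Together with
(\ref{est}) we get $|\langle R_\xi(u), u a \rangle| \leq 2 \epsilon$, which
proves (\ref{key}).

The vectors $u a$, for $a \in G$, form an orthonormal basis. So $R_\xi(u)$
is a multiple of $u$, and therefore equals $0$ or $u$. That is, the points
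$g^{-1}(0)$, for $g \in G$ with $\langle u, g \rangle \neq 0$, all lie on
the same side of $\xi$.

Now let $k \in I$, and choose $u \in \Lambda$ with $\langle u, k^{-1}
\rangle \neq 0$. Any point other than $k(0)$ is separated from $k(0)$ by
some $\xi$ as above. Hence $u \in \Tdb k^{-1}$. Thus $I \subset \Tdb
\Lambda$, and $G \subset \Tdb \Lambda$ by Lemma \ref{gen}. Write $g =
\chi(g) \varphi(g)$. Then $\chi$ and $\varphi$ are homomorphisms, and
$\varphi$ is a bijection because $G$ and $\Lambda$ are orthonormal bases. It
preserves the order, since $g \in H^2$ exactly when $\varphi(g) \in H^2$.
\end{proof}

\section{Examples} \label{ex}

\begin{lemma} \label{cent}
A nontrivial bi-ordered group with no nontrivial abelian normal subgroup is
strongly centerless.
\end{lemma}

\begin{proof}
The conjugates of a convex subgroup $C$ are convex, so any two of them are
nested. If $C_1 \subset C_2$, then the center of $C_2$ commutes with the
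center of $C_1$. Hence the centers of the conjugates of $C$ generate an
abelian normal subgroup.
\end{proof}

The group $\Fdb_2$ has continuum many bi-orders, and only countably many
automorphisms. So Theorem \ref{main} gives continuum many noncommutative
$H^\infty$ algebras in $L(\Fdb_2)$, all with diagonal $\Cdb$, no two of
which are isomorphic as rings. The theorem also covers some amenable groups.
Let $G_0 = \Zdb$ and $G_{n+1} = \Zdb \wr G_n$. The union of these groups is
amenable and bi-orderable. It has no nontrivial abelian normal subgroup,
since a nontrivial element of $G_n$ does not commute with all of its
conjugates in $G_{n+1}$.

We next give two families of expanding orders. Let $\widetilde{S}$ be the
universal cover of $PSL_2(\Rdb)$, acting on the universal cover $\Rdb$ of
the projective line, with its center acting by integer translations. A
countable subgroup has trivial stabilizer at all but countably many points,
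and any of the remaining points may serve as the origin. In both families
all orbits are dense, and we take $\delta = \frac{1}{2}$.

(1) \ Let $G$ be a countable dense subgroup of $\widetilde{S}$; it may be
taken to be free \cite{BG}. The group $\widetilde{S}$ is transitive on
triples $r_1 < r_2 < r_3 < r_1 + 1$. So for large $n$ there is an $x_n \in
G$ taking $(-\frac{1}{2}, -\frac{1}{n}, 0)$ to within $\frac{1}{n}$ of $(\xi
- \frac{1}{n}, \xi, t)$. Thus the order is expanding.

(2) \ Let $G$ be the preimage in $\widetilde{S}$ of a lattice $\Gamma
\subset PSL_2(\Rdb)$. For $\Gamma = PSL_2(\Zdb)$ this is the braid group on
three strands. By ergodicity of the geodesic flow, for almost every choice
of origin, a geodesic ray ending there is dense in the unit tangent bundle
of the quotient. Hence there are $\gamma_n \in \Gamma$ taking unit tangent
vectors far out on this ray to vectors which converge to one on the geodesic
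from $\xi$ to $t$. On the circle, $\gamma_n(0) \to t$, and $\gamma_n(r) \to
\xi$ for $r \neq 0$. The lifts $x_n$ with $x_n(0) \to t$ are as required. So
the order is expanding for almost every origin.

Finally, we show that some hypothesis on $G$ is needed in Theorem
\ref{main}.

\begin{proposition} \label{flex}
There are bi-ordered groups $G$ and $\Lambda$, not isomorphic as groups, for
which $H^\infty(G)$ and $H^\infty(\Lambda)$ are completely isometrically
isomorphic.
\end{proposition}

\begin{proof}
Since ${\rm Ext}(\Qdb, \Zdb) \neq 0$, there is an abelian group $G$ which is
a nonsplit extension of $\Qdb$ by an infinite cyclic subgroup $C = \langle z
\rangle$. Order $G$ lexicographically, with $C$ convex and $z > 1$. The
unitary group $U$ of $L(C)$ is divisible. So the abelian group $UG \subset
L(G)$, which is an extension of $\Qdb$ by $U$, has a splitting $s : \Qdb \to
UG$. For $q \in \Qdb$, the elements $s(q) z^n$, $n \in \Zdb$, form an
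orthonormal basis for the closed span of the coset of $C$ corresponding to
$q$. Thus $\Lambda = \{s(q) z^n\} \cong \Qdb \times \Zdb$ is an orthonormal
basis of $\ell^2(G)$, and its lexicographic cone spans the same $H^2$ as $P$
does. Hence $L(G) = L(\Lambda)$ and $H^\infty(G) = H^\infty(\Lambda)$. But
$G$ contains no copy of $\Qdb$, since such a copy would map isomorphically
onto $G/C$ and split the extension.
\end{proof}

{\bf Closing Remark.} Theorems \ref{main} and \ref{one} leave many left
orders untreated, even on free groups. For these, (\ref{mono}) can fail. If
$C$ is an abelian convex subgroup, then every unitary in $L(C)$ normalizes
$H^\infty(G)$, as in the Remark after Proposition \ref{norm}. We do not know
whether $H^\infty(\Fdb_2)$ and $H^\infty(\Fdb_3)$ can be isomorphic for some
pair of left orders. By our results, neither order could be bi-invariant,
and if the isomorphism were completely isometric, neither could be
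expanding.

\end{document}
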